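\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{Non-negative differential operators along a vector field\\
are sums of squares with algebraic coefficients}
\author{Claude}
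\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be a differential operator of order $2m$ with rational coefficients
along a rational vector field on $\R^n$. We prove that $a$ is non-negative
outside a hypersurface if and only if, outside a hypersurface, it is a sum
of $m+1$ hermitian squares of operators with Nash coefficients. The proof
rests on an Artin--Lang theorem for ordered differential fields which
produces solutions on arbitrarily long intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

Konrad Schm\"udgen \cite{S2} has asked whether Artin's solution of Hilbert's
17th problem extends to the Weyl algebra. The situation is the following. A
differential operator $a$ on $\R^n$ with polynomial coefficients is
non-negative if $\langle a\varphi,\varphi\rangle\geq0$ for all test functions
$\varphi$. A sum of hermitian squares $\sum b_j^*b_j$ is non-negative, and the
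converse fails already for $n=1$ (see \cite{Wo}, \cite{F-S}). The question is
whether the converse holds once denominators are allowed. More broadly, one
would like every such inequality to be explained by an algebraic identity.
Schm\"udgen \cite{S1}, \cite{S3} found such identities for strictly positive
operators satisfying ellipticity conditions. For free skew fields, the
analogous problem was solved by Vol\v{c}i\v{c} \cite{Vo}.

In this paper we treat operators which differentiate along one vector field
$\xi$, and we allow algebraic functions as coefficients of the $b_j$. Our main
result (Theorem \ref{th:main}) is a complete answer in this setting: such an
operator is non-negative outside a hypersurface exactly when it is a sum of
hermitian squares with Nash coefficients outside a hypersurface. The dimension
and the order are arbitrary. There is no assumption of ellipticity or strict
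positivity, and none on the singularities of $\xi$. We do not settle
Schm\"udgen's problem in its original form, which concerns all operators and
asks for rational coefficients.

For a function, the statement with Nash coefficients is trivial, since one may
take a square root. For an operator, the classical square root is built from
solutions of differential equations along the trajectories of $\xi$, and
neither the solutions nor the trajectories are algebraic. The obstruction to
an algebraic identity is located at an ordering of the field
$\R(x_1,\dots,x_n)$. To turn it into a test function violating the inequality,
one needs long pieces of true trajectories near this ordering.

This leads to our second result (Theorem \ref{th:real}). Call a derivation of
an ordered field small if it maps infinitesimals to infinitesimals. We show
that a system of algebraic differential equations and strict inequalities which
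has a solution in a real closed field of finite rank with small derivation has
smooth solutions on intervals of any prescribed length. On sufficiently short
intervals no smallness is needed, and this is classical (see \cite{Si}). On
long intervals one has to follow approximate trajectories which may be
exponentially unstable, with several scales of instability at once. We treat
one scale at a time. The valuation theory of Scanlon \cite{Sc}, of
Aschenbrenner, van den Dries and van der Hoeven \cite{ADH} and of Hakobyan
\cite{Ha} gives a formal solution in a small parameter. We then correct it to
a true solution by the classical method of singular perturbations (see
\cite{Wa}). No resolution of the singularities of $\xi$ is used.

The paper is organized as follows.

In Section \ref{s:val} we recall the factorization of operators over a valued
differential field, due to Turrittin and Robba (see \cite{Ro}, \cite{Ke}).

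In Section \ref{s:series} we pass from formal solutions to true ones.

In Section \ref{s:real} we prove the theorem on long intervals.

In Section \ref{s:sos} we give a criterion for an operator over a real closed
differential field to be a sum of hermitian squares.

In Section \ref{s:main} we combine these results.

\section{Notations}\label{s:not}

All fields contain $\R$ and all derivations vanish on $\R$. We follow
\cite{BCR} for real algebraic geometry.

Let $(K,\partial)$ be a real closed differential field and set $F=K(i)$. An
element of $F$ is finite (resp.\ infinitesimal) if its real and imaginary
parts are bounded by some (resp.\ every) positive real number. A finite element
$x$ has a standard part $\st(x)\in\C$. The derivation is {\em small} if it maps
infinitesimals to infinitesimals.

We denote by $F[p]$ the ring of differential operators, where $p=-i\partial$.
Thus $pg=gp-i\,\partial(g)$ for $g\in F$. It has an anti-involution $*$ with
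$p^*=p$ and $g^*=\ov g$. An operator $a$ is hermitian if $a^*=a$.

The {\em rank} of $K$ is the number of its proper convex subrings. It is at
most the transcendence degree of $K$ over $\R$, and it is $0$ only for $K=\R$.
Assume that the rank is finite and non-zero. The largest proper convex subring
$\sho$ is then the valuation ring of a real valued non-archimedean absolute
value $|\cdot|$, whose value group is divisible. We extend it to $F$. The
maximal ideal $\mm$ consists of infinitesimals. The residue field
$\widetilde K$ is real closed and its rank is one less than that of $K$. We set
\[
\|\partial\|=\sup_{g\in K^\times}|\partial g/g|\in[0,\infty].
\]

\begin{lemma}\label{le:small}
The derivation $\partial$ is small if and only if $\|\partial\|\leq1$ and the
induced derivation of $\widetilde K$ is small.
\end{lemma}

\begin{proof}
Assume that $\partial$ is small, and let $g>0$ with $|g|<1$. Then $g^{1/n}$ is
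infinitesimal, so $|\partial(g^{1/n})|\leq 1$, that is,
$|\partial g/g|\leq|g|^{-1/n}$. Hence $|\partial g/g|\leq1$. Every positive
element is a quotient of two such $g$, so $\|\partial\|\leq1$. The remaining
assertions hold because the infinitesimals of $K$ are the elements of $\sho$
whose residue is infinitesimal.
\end{proof}

\section{Operators over a valued differential field}\label{s:val}

In this section $K$ is a real closed differential field with a non-trivial real
valued non-archimedean absolute value whose valuation ring is convex. We fix a
real number $N>0$ with $\|\partial\|\leq N$.

By a {\em disc} we mean a closed disc $\Delta\subset F$ of radius $N$. For
$\lambda\in\Delta$ and $b=\sum b_j(p-\lambda)^j\neq0$, set
\[
|b|_\Delta=\max_j|b_j|N^j .
\]
Let $\deg_\Delta b$ be the largest $j$ at which the maximum is attained. The
corresponding term, with its coefficient taken up to an element of smaller
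absolute value, is the {\em leading term} of $b$ at $\Delta$. Moving a
coefficient across $(p-\lambda)^j$ creates terms of lower degree and of no
larger norm. Hence $|\cdot|_\Delta$ and the leading term are multiplicative.
The norm and the degree do not depend on $\lambda\in\Delta$, and
\[
|b^*|_{\ov\Delta}=|b|_\Delta,\qquad \deg_{\ov\Delta}b^*=\deg_\Delta b .
\]
We write $b\sim_\Delta b'$ if $|b-b'|_\Delta<|b|_\Delta$.

\begin{definition}
A monic operator $b$ of order $d$ is {\em regular at $\Delta$} if
$|b|_\Delta=N^d$.
\end{definition}

Such an operator has $\deg_\Delta b=d$. If $\Delta'\neq\Delta$ and
$\lambda'\in\Delta'$, it satisfies $b\sim_{\Delta'}(\lambda'-\lambda)^d$.

\begin{lemma}\label{le:fact}
Over the completion of $F$, every monic operator is a product of operators
each of which is regular at some disc.
\end{lemma}

\begin{proof}
Let $b$ be monic of order $d$. Choose $\lambda$ such that
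$b=\sum b_j(p-\lambda)^j$ has $b_{d-1}=0$, and set
$\rho=\max_{j<d}|b_j|^{1/(d-j)}$. If $\rho\leq N$, then $b$ is regular.
Otherwise, the graded ring of the Gauss norm of radius $\rho$ is commutative.
The reduction of $b$ is then a polynomial of degree $d$ which is not a monomial
and has no term of degree $d-1$. It has two distinct roots. After moving
$\lambda$ to a lift of one of them, the Newton polygon of $b$ has a side of
radius $\rho>\|\partial\|$ whose length is strictly between $0$ and $d$. Such a
side splits off as a factor \cite[Th.~6.4.4]{Ke}. We conclude by induction
on $d$.
\end{proof}

\begin{corollary}\label{co:lead}
Let $a\in F[p]$ be monic of order $d$. Set $d_\Delta=\deg_\Delta a$ and choose
$\lambda_\Delta\in\Delta$. Then $\sum_\Delta d_\Delta=d$, and the leading term
of $a$ at $\Delta$ is
\[
\prod_{\Delta'\neq\Delta}(\lambda_\Delta-\lambda_{\Delta'})^{d_{\Delta'}}
\cdot(p-\lambda_\Delta)^{d_\Delta}.
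\]
\end{corollary}

\section{Realization of formal series}\label{s:series}

\begin{definition}\label{def:real}
An ordered differential field $K$ is {\em realizable} if every finite system
\begin{equation}\label{eq:sys}
E_1(Y)=\dots=E_u(Y)=0,\qquad Q_1(Y)>0,\ \dots,\ Q_v(Y)>0
\end{equation}
of differential polynomials over $\R$ in $Y=(Y_1,\dots,Y_l)$ which has a
solution in $K$ has, for every $T>0$, a solution in $C^\infty([0,T])$. The
inequalities are to hold at every point of $[0,T]$.
\end{definition}

By the Ritt--Raudenbush basis theorem \cite{Ri}, this can be rephrased as
follows. Let $R\subset K$ be a finitely generated differential $\R$-algebra.
For every $T$, there is a morphism of differential $\R$-algebras
$R\to C^\infty([0,T])$ which sends finitely many given positive elements to
positive functions.

Let $k$ be a real closed differential field, $\Gamma\neq0$ a divisible subgroup
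of $\R$, and $c\colon\Gamma\to k$ an additive map. We denote by
$L(k,\Gamma,c)$ the field of series $\sum_{\gamma\in\Gamma}y_\gamma t^\gamma$
over $k$ whose support meets every half-line $(-\infty,M]$ in a finite set. We
give it the absolute value with $|t^\gamma|=e^{-\gamma}$ and the derivation
\[
\partial\Big(\sum y_\gamma t^\gamma\Big)
=\sum\big(\partial y_\gamma+c(\gamma)y_\gamma\big)t^\gamma .
\]
It is complete and real closed, the sign of a series is the sign of its first
coefficient, and $\|\partial\|\leq1$.

\begin{proposition}\label{pr:series}
If $k$ is realizable, so is $L=L(k,\Gamma,c)$.
\end{proposition}

\begin{proof}
Let $y\in L^l$ be a solution of \eqref{eq:sys}.

\smallskip\noindent
(a) {\em A triangular system.} Let $J$ be the set of $j$ such that $y_j$ is
differentially algebraic over $\R\langle y_1,\dots,y_{j-1}\rangle$. For
$j\in J$, choose $P_j\in\R\{Y_1,\dots,Y_j\}$ with $P_j(y)=0$ and
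$P_j(y_1,\dots,y_{j-1},Y_j)\neq0$, of least order $r_j$ in $Y_j$ and then of
least degree in $Y_j^{(r_j)}$. Its initial $I_j$ and its separant $S_j$ do not
vanish at $y$. Apply Ritt's division by the $P_j$, in decreasing order of $j$.
It shows that any differential polynomial vanishing at $y$, multiplied by a
power of $\prod I_jS_j$, belongs to the differential ideal generated by the
$P_j$. Hence, after adding the $I_j^2$ and the $S_j^2$ to the list of the $Q$'s,
we may replace the equations in \eqref{eq:sys} by $P_j=0$, $j\in J$.

Let $\shl_j\in L[\partial]$ be the linearization of $P_j$ at $y$ with respect
to $Y_j$. It has order $r_j$ and leading coefficient $S_j(y)$. By Lemma
\ref{le:fact} with $N=1$, it is the product of $i^{r_j}S_j(y)$ and of operators
\begin{equation}\label{eq:factor}
(p-\lambda)^d+\sum_{\nu<d}a_\nu(p-\lambda)^\nu,
\qquad \lambda,a_\nu\in L(i),\quad|a_\nu|\leq1 .
\end{equation}
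Moving $\lambda$ inside its disc, we may assume that it is a finite sum.

\smallskip\noindent
(b) {\em Approximate solutions.} Let $M$ be a large number. Below, $C$ denotes
various constants which depend on the data in (a), but not on $M$. The implied
constants in $O(\cdot)$ may depend on $M$ and $T$.

Truncate the series $y_j$, $S_j(y)$ and $a_\nu$ at order $M$. We get a tuple
$y^M$ and factorized operators $\shl_j^M$. Then $P_j(y^M)$ has valuation
$\geq M-C$. The same holds for the coefficients of the difference between
$\shl_j^M$ and the linearization of $P_j$ at $y^M$. For $M$ large, each
$Q(y^M)$ has the same first term as $Q(y)$.

Let $\Gamma_0$ be the group generated by the exponents of the truncated series
and of the $\lambda$'s. Let $R\subset k$ be the differential $\R$-algebra
generated by $c(\Gamma_0)$ and by the real and imaginary parts of their
coefficients. It is finitely generated. Choose a differential morphism
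$\phi\colon R\to C^\infty([0,T])$ which preserves the strict signs of the first
coefficients of the $Q(y^M)$ and of the non-zero $\im\lambda$. For $\eps>0$,
extend it to a differential morphism $\phi_\eps$ on $R[t^{\Gamma_0}]$ by
\[
\phi_\eps(t^\gamma)(s)=\eps^\gamma\exp\int_0^s\phi(c(\gamma)).
\]
An element of valuation $\geq\mu$ is sent to a function which is $O(\eps^\mu)$
in every $C^r$-norm as $\eps\to0$. For small $\eps$, each function
$\phi_\eps(\im\lambda)$ is zero or has constant sign, and each
$Q(\phi_\eps y^M)$ is at least $\eps^C$.

\smallskip\noindent
(c) {\em A right inverse.} Let $A$ be the image by $\phi_\eps$ of a truncated
factor \eqref{eq:factor}, and write $\lambda$ for $\phi_\eps(\lambda)$. In the
unknowns $u_\nu=(p-\lambda)^\nu z$, $0\leq\nu<d$, the equation $Az=f$ reads
\[
u'=i\lambda u+Bu+i\,(0,\dots,0,f),
\]
where the matrix $B$ is bounded as $\eps\to0$. Solve it with $u(0)=0$ if
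$\im\lambda\geq0$, and with $u(T)=0$ otherwise. The term $i\lambda u$ does not
increase the length of $u$ in the direction of integration. Hence Gronwall's
lemma gives $\|u\|_{C^0}=O(\|f\|_{C^0})$. Differentiating the system, we obtain
a right inverse $C^r\to C^{r+d}$ of $A$ of norm $O(\eps^{-C})$, with $C$
depending on $r$. Composing these maps and taking real parts, we get a right
inverse
\[
G_j\colon C^0([0,T])\to C^{r_j}([0,T])
\]
of $\operatorname{Re}\phi_\eps(\shl_j^M)$, of norm $O(\eps^{-C})$.

\smallskip\noindent
(d) {\em True solutions.} We construct by induction on $j$ smooth functions
$\eta_j=\phi_\eps(y_j^M)+z_j$ such that $P_j(\eta)=0$ for $j\in J$ and
\begin{equation}\label{eq:est}
\|z_j\|_{C^r}=O(\eps^{M-C_r})\quad\text{for every }r,
\end{equation}
with $C_r$ independent of $M$. If $j\notin J$, take $z_j=0$. If $j\in J$, the
equation for $z=z_j$ has the form
\[
\operatorname{Re}\phi_\eps(\shl_j^M)\,z=H(z).
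\]
By (b) and the induction hypothesis, $\|H(0)\|_{C^0}=O(\eps^{M-C})$. Moreover,
on the ball of radius $\rho\leq1$ of $C^{r_j}$, the map $H$ is Lipschitz with
values in $C^0$ and with constant $O(\eps^{M-C}+\rho\eps^{-C})$. Hence, for $M$
large and $\eps$ small, $G_jH$ is a contraction of a ball of radius
$\eps^{M-C'}$, with $C'$ independent of $M$. Let $z_j$ be its fixed point.

The function $S_j(\eta)$ is at least $\eps^C$ in modulus, so $z_j$ is smooth by
the implicit function theorem. For $\nu\geq1$, the $\nu$-th derivative of $P_j$
is $S_jY_j^{(r_j+\nu)}$ plus terms of lower order in $Y_j$. It vanishes at
$\eta$ and is $O(\eps^{M-C})$ at $\phi_\eps(y^M)$. This gives \eqref{eq:est} for
all $r$, by induction on $r$.

Finally, each $Q(\eta)-Q(\phi_\eps y^M)$ is $O(\eps^{M-C})$. If we take first
$M$ large and then $\eps$ small, $\eta$ is a solution of \eqref{eq:sys}.
\end{proof}

\section{Realization of ordered differential fields}\label{s:real}

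A differential field is {\em linearly surjective} if every non-zero linear
differential operator over it is surjective. A valued differential field with
$\|\partial\|\leq1$ is called {\em monotone}. It is called {\em d-henselian} if
moreover the following two conditions hold:
\begin{itemize}
\item its residue field is linearly surjective;
\item every $P\in\sho\{Y\}$ whose constant term is in $\mm$, and whose linear
part is non-zero modulo $\mm$, has a zero in $\mm$.
\end{itemize}
We use the following known results. All residue fields have characteristic
zero.

\begin{enumerate}
\item[(V1)] Let $K$ be monotone and let $k$ be a linearly surjective extension
of its differential residue field. Then $K$ has a spherically complete monotone
extension with the same value group and with residue field $k$. This extension
is d-henselian. See \cite[\S6.3, \S6.9 and Ch.~7]{ADH}.
\item[(V2)] A d-henselian field is linearly surjective. The map
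$u\mapsto\partial u/u$ sends $1+\mm$ onto $\mm$. Every differential subfield of
$\sho$ is contained in one which maps isomorphically onto the residue field.
See \cite[\S7.1]{ADH}.
\item[(V3)] Let $L\subset K'$ be monotone d-henselian fields with the same
residue field and the same value group. Then $L$ is existentially closed in
$K'$ as a differential field. This is a case of the Ax--Kochen--Ershov principle
of \cite{Ha}, which extends \cite{Sc}. See also the embedding results of
\cite[\S7.4]{ADH}.
\item[(V4)] There is a real closed linearly surjective Hardy field containing
$\R$. Indeed, the field of differentially algebraic transseries has these two
properties \cite{H1}, and it is isomorphic over $\R$ to a Hardy field
\cite{H2}.
\end{enumerate}

\begin{lemma}\label{le:dhens}
If $k$ is linearly surjective, then $L(k,\Gamma,c)$ is d-henselian.
\end{lemma}

\begin{proof}
Let $P$ be as in the definition, and let $A(\partial)\neq0$ be the reduction of
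its linear part. Let $\Lambda\subset\R_{\geq0}$ be the monoid generated by the
supports of the coefficients of $P$. It meets every bounded interval in a
finite set. Suppose that $y\in\mm$ has support in $\Lambda$ and that $P(y)$ has
first term $bt^\gamma$. Then $\gamma\in\Lambda$ and $\gamma>0$. Choose $z\in k$
with $A(\partial+c(\gamma))z=-b$. Then $P(y+zt^\gamma)$ has valuation $>\gamma$.
Starting from $y=0$, this process stops at, or converges to, a zero of $P$.
\end{proof}

\begin{theorem}\label{th:real}
A real closed differential field of finite rank is realizable if and only if
its derivation is small.
\end{theorem}

\begin{proof}
If $\partial$ is not small, then for some real $\delta>0$ the system
$Y^2<1$, $Y'>\delta$ has a solution in $K$. It has none on an interval of length
$2/\delta$.

Assume that $\partial$ is small. We show by induction on the rank that $K$
embeds over $\R$ in a differential field which is real closed, linearly
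surjective and realizable.

If $K=\R$, take the Hardy field of (V4). Finitely many differentially algebraic
germs in a Hardy field are smooth on a common half-line. A system
\eqref{eq:sys} which holds for these germs holds on a half-line. Hence this
field is realizable.

Now let $K\neq\R$. By Lemma \ref{le:small}, $K$ is monotone and $\widetilde K$
has small derivation. By induction, $\widetilde K$ embeds in a real closed,
linearly surjective, realizable field $k$. Let $K'\supset K$ be given by (V1),
and set $\Gamma=-\log|K^\times|$. The field $K'$ is henselian, with real closed
residue field and divisible value group. Hence it is real closed. By (V2), it
is linearly surjective, and we may regard $k$ as a differential subfield of its
valuation ring, compatibly with the inclusions of $\R$.

The positive elements of $K'$ form a $\Q$-vector space under multiplication.
Hence the valuation has a multiplicative section $\gamma\mapsto t^\gamma>0$.
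Write
\[
\partial t^\gamma/t^\gamma=c(\gamma)+e(\gamma),\qquad
c(\gamma)\in k,\quad e(\gamma)\in\mm .
\]
By (V2), the $\Q$-linear map $1+\mm\to\mm$, $u\mapsto\partial u/u$, has a
$\Q$-linear section. So we may modify the $t^\gamma$ in such a way that $e=0$.
Since $K'$ is complete, the closure of $k[t^\Gamma]$ in $K'$ is a copy of
$L=L(k,\Gamma,c)$.

By Lemma \ref{le:dhens} and (V3), $L$ is existentially closed in $K'$. In both
fields, $Q>0$ means that $QZ^2=1$ has a solution. Hence a system \eqref{eq:sys}
which has a solution in $K'$ has one in $L$. By Proposition \ref{pr:series},
$K'$ is realizable.
\end{proof}

\section{Sums of squares over a real closed differential field}\label{s:sos}

Let $(K,\partial)$ be a real closed differential field of finite rank.

Given $c\in K$ with $c>0$ and $f\in K$, set $\tau=c^{-1}(p-f)$. The ring
$F[p]=F[\tau]$ is then the ring of differential operators of
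$(K,c^{-1}\partial)$, with $\tau$ in the role of $p$. Its anti-involution is
$b^\dagger=c^{-1}b^*c$. For $y\in F^\times$, we call
\[
c^{-1}\ov y\,a\,y\in F[\tau]
\]
the {\em transform} of $a$ by $(c,f,y)$. Transforms can be composed and
inverted. They preserve hermitian operators, and they send $b^*b$ to
$(c^{-1/2}by)^\dagger(c^{-1/2}by)$.

\begin{definition}\label{def:adm}
A non-zero hermitian operator $a\in F[p]$ is {\em admissible} if it has even
order and positive leading coefficient, and if the following holds. Whenever
$c^{-1}\partial$ is small and the transform $\sum e_j\tau^j$ of $a$ by $(c,f,y)$
has finite coefficients, the real polynomial $\sum\st(e_j)X^j$ is non-negative
on $\R$.
\end{definition}

\begin{theorem}\label{th:sos}
Let $a$ be admissible of order $2m$. If $\partial=0$, then $a=b^*b$ for some
$b\in F[p]$. If $\partial\neq0$, then $a=\sum_{j=0}^mb_j^*b_j$, where
$b_0,\dots,b_m$ is a basis of the left $F$-vector space $V$ of operators of
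order $\leq m$.
\end{theorem}

We first prove an algebraic form of Hardy's inequality, by the usual completion
of the square.

\begin{lemma}\label{le:hardy}
Let $0<\rho<\|\partial\|$, let $w\in K$ be positive, and let $q=p-\lambda$ with
$\lambda\in F$. There exist $r\in K$ and a positive $w'\in K$ such that
\[
q^*wq=(q-ir)^*w(q-ir)+ww',\qquad
\rho<|r|<\|\partial\|,\qquad|w'|>|r|^2 .
\]
If $|\im\lambda|\leq\|\partial\|$, then moreover $|w'|\leq\|\partial\|^2$.
\end{lemma}

\begin{proof}
The identity holds for every $r\in K$, with
\[
w'=\partial r+\kappa r-r^2,\qquad\kappa=\partial w/w-2\im\lambda .
\]
Fix $\rho'$ with $\rho<\rho'<\|\partial\|$. Choose $h$ with $\rho<|h|<\rho'$,
and $g>0$ with $|\partial g/g|>\rho'$. Replacing $g$ by one of its roots, we may
assume that $\rho<|hg|<\rho'$. At least one of $r=h$ and $r=hg$ satisfies
$|\partial r/r+\kappa|>\rho'$. Then $|\partial r+\kappa r|>|r|^2$. Changing the
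sign of $r$ if necessary, we get $w'>0$. The last assertion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sos}]
We argue by induction on the rank. When $\partial\neq0$, it is enough to find a
basis $(\gamma_k)$ of $V$ such that
\begin{equation}\label{eq:goal}
a=\sum_k\gamma_k^*\gamma_k+\sum_{k,l}\gamma_k^*E_{kl}\gamma_l,
\qquad|E_{kl}|<1 .
\end{equation}
Indeed, we may replace $E$ by its hermitian part, and then $1+E$ is positive
definite.

\smallskip\noindent
(a) {\em The case $\partial=0$.} Here $a\in K[p]$. Suppose that $a(f)<0$ for
some $f\in K$. For $c>0$ small enough, the polynomial $-a(f+c\tau)/a(f)$ has
finite coefficients. It is a transform of $a$ with constant term $-1$, which is
impossible. Hence $a$ is non-negative on $K$, and therefore $a=b^*b$. This
covers the case of rank $0$.

From now on $N=\|\partial\|>0$. After a transform, we may assume that $a$ is
monic, and that $N=1$ in case $N\in|K^\times|$. We may also assume that $m>0$.

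\smallskip\noindent
(b) {\em The case $N=\infty$.} Set $w_m=1$ and apply Lemma \ref{le:hardy} with
$q=p$ and a large $\rho$, successively for $j=m,\dots,1$. We get $r_j$ and
$w_{j-1}=w_jw'_j$ such that
\[
p^{2m}=\sum_{j=0}^m\gamma_j^*\gamma_j,\qquad
\gamma_0=w_0^{1/2},\quad\gamma_j=w_j^{1/2}(p-ir_j)p^{j-1}.
\]
Since $|r_j|^2<|w'_j|$, induction on $j$ shows that $w_j^{1/2}p^j$ is a
combination of the $\gamma_k$ with coefficients of absolute value $\leq1$.
Write $a-p^{2m}=\sum p^je_{jk}p^k$, where $0\leq j,k\leq m$ and
$(j,k)\neq(m,m)$. The $e_{jk}$ do not depend on $\rho$, while
$|w_j|\geq\rho^{2(m-j)}$. Hence \eqref{eq:goal} holds for $\rho$ large.

From now on $N<\infty$, and we use the notations of Section \ref{s:val}.

\smallskip\noindent
(c) {\em The discs of $a$.} Let $\shd$ be the finite set of discs with
$d_\Delta=\deg_\Delta a>0$. It is stable under conjugation, and
$d_{\ov\Delta}=d_\Delta$. Call $\Delta$ real if $\Delta=\ov\Delta$. Choose
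centers with $\lambda_{\ov\Delta}=\ov{\lambda_\Delta}$, and set
$q_\Delta=p-\lambda_\Delta$.

If $\Delta$ is real, then $d_\Delta$ is even. Indeed, take $c>0$ with $|c|$
slightly larger than $N$. Then $\|c^{-1}\partial\|<1$, so $c^{-1}\partial$ is
small. In the expansion of $a$ in powers of $\tau=c^{-1}q_\Delta$, the
coefficient of $\tau^{d_\Delta}$ has strictly larger absolute value than the
others. Hence a suitable transform of $a$ has as standard part a non-zero
multiple of $X^{d_\Delta}$.

For $\Delta$ real, set $m_\Delta=d_\Delta/2$. In each pair of conjugate non-real
discs, set $m_\Delta=d_\Delta$ for one disc and $m_\Delta=0$ for the other. Then
$\sum m_\Delta=m$. Taking the products in a fixed order, define
\[
\beta_0=\prod_\Delta q_\Delta^{m_\Delta},\qquad
B_\Delta=\prod_{\Delta'\neq\Delta}q_{\Delta'}^{m_{\Delta'}},\qquad
\beta_{\Delta,k}=q_\Delta^{m_\Delta-k}B_\Delta\quad(1\leq k\leq m_\Delta).
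\]
By Corollary \ref{co:lead}, $a$ and $\beta_0^*\beta_0$ have the same leading
term at every disc.

\smallskip\noindent
(d) {\em Two orthogonal bases.} Let $U$ be the space of operators of order
$\leq2m$. The {\em size at $\Delta$} of $b\in V$ is
$|b|_\Delta/|\beta_0|_\Delta$, and that of $e\in U$ is $|e|_\Delta/|a|_\Delta$.
Let $\|b\|$ (resp.\ $\|e\|$) be the maximum of these sizes for $\Delta\in\shd$
and of the absolute value of the coefficient of $p^m$ (resp.\ $p^{2m}$). The
size of $b^*b'$ at $\Delta$ is the size of $b$ at $\ov\Delta$ times the size of
$b'$ at $\Delta$.

The operator $\beta_{\Delta,k}$ has size $N^{-k}$ at $\Delta$. At
$\Delta'\neq\Delta$, it has the smaller size $\dist(\Delta,\Delta')^{-k}$.
Consider the family $\beta_0$, $\beta_{\Delta,k}$ in $V$, and the following
family in $U$:
\[
\beta_0^*\beta_0,\qquad\beta_0^*\beta_{\Delta,k},\qquad
\beta_{\Delta,k}^*\beta_0\ \ (\Delta\text{ non-real}),\qquad
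\beta_{\Delta,m_\Delta}^*\beta_{\Delta,k}\ \ (\Delta\text{ real}).
\]
In each family, the first member is monic of top order and has norm $1$. Every
other member has lower order and attains its largest size at exactly one disc.
Members attached to the same disc $\Delta$ have different values of
$\deg_\Delta$.

It follows that the norm of a linear combination is the maximum of the norms of
its terms. To see this, look at the top coefficient if the first term has
maximal norm. Otherwise, look at the disc attached to a term of maximal norm.
Counting dimensions, we find that both families are orthogonal bases.

Now index the first basis by a single letter. For $x\in F$, one has
$\|\beta_k\ov x\|=|x|\,\|\beta_k\|$. Expanding $\beta_k\ov x$ in this basis and
applying $*$, we can move the coefficient in $x\beta_k^*\beta_l$ to the middle.
Thus every $e\in U$ can be written as
\begin{equation}\label{eq:gram}
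e=\sum_{k,l}\beta_k^*e_{kl}\beta_l,\qquad
|e_{kl}|\,\|\beta_k\|\,\|\beta_l\|\leq\|e\| .
\end{equation}

\smallskip\noindent
(e) {\em Squares at a real disc.} Let $\Delta\in\shd$ be real, and write
$q=q_\Delta$ and $\mu=m_\Delta$. One has $B_\Delta\sim_\Delta y$ for some
$y\in F^\times$. By (c), the leading term of $\ov y^{\,-1}ay^{-1}$ at $\Delta$ is
$q^{2\mu}$. Dropping the terms of higher degree and taking the hermitian part,
we find a monic hermitian operator $h_\Delta$ of order $2\mu$, regular at
$\Delta$, such that
\begin{equation}\label{eq:h}
a\sim_\Delta\ov y\,h_\Delta y\sim_\Delta B_\Delta^*h_\Delta B_\Delta .
\end{equation}

We claim that for every real $\theta\in(0,1)$ there are operators $g_{\Delta,k}$,
$0\leq k\leq\mu$, with the following properties.
\begin{enumerate}
\item[(i)] $g_{\Delta,k}=y_ku_k$, where $u_k$ is monic of order $\mu-k$ and
regular at $\Delta$, $y_k\in F$, $y_0=1$ and $\theta N^k\leq|y_k|\leq N^k$.
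\item[(ii)] The operator $\sum_kg_{\Delta,k}^*g_{\Delta,k}$ does not depend on
$\theta$, and it is $\sim_\Delta h_\Delta$.
\end{enumerate}

Suppose first that $N=1$. Then $h_\Delta$, written in powers of $q$, has a
reduction $\widetilde h$ over $\widetilde K$, and $\widetilde h$ is admissible.
Indeed, let a transform of $\widetilde h$ as in Definition \ref{def:adm} be
given, and lift its parameters to $(c,f,y')$. By Lemma \ref{le:small},
$c^{-1}\partial$ is small. By \eqref{eq:h}, the transform of $a$ by
$(c,\lambda_\Delta+f,y^{-1}y')$ reduces to the given transform of
$\widetilde h$. Hence it has finite coefficients, with the same standard parts.

If the derivation of $\widetilde K$ is non-zero, we apply the induction
hypothesis and the Cholesky decomposition. They give
$\widetilde h=\sum\widetilde g_k^{\,*}\widetilde g_k$, where $\widetilde g_k$ has
order exactly $\mu-k$ and $\widetilde g_0$ is monic. Lifts of the same orders,
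with the first one monic, satisfy (i) and (ii).

In the two remaining cases, one has
\[
h_\Delta\sim_\Delta g^*g,\qquad g=(p-\lambda_1)\cdots(p-\lambda_\mu),
\quad\lambda_k\in\Delta .
\]
If $N=1$ and the derivation of $\widetilde K$ is zero, this follows from (a). If
$N\notin|K^\times|$, then no positive power of $N$ belongs to $|F^\times|$, so
that $h_\Delta\sim_\Delta q^{2\mu}$.

Set $w_0=1$ and $G_k=(p-\lambda_{k+1})\cdots(p-\lambda_\mu)$. Apply Lemma
\ref{le:hardy} to $w_{k-1}$ and $p-\lambda_k$, successively for $k=1,\dots,\mu$.
This gives
\[
g^*g=\sum_{k=1}^{\mu}
\big((p-\lambda_k-ir_k)G_k\big)^*\,w_{k-1}\,\big((p-\lambda_k-ir_k)G_k\big)+w_\mu,
\]
with $|r_k|<N$, $w_k>0$ and $\rho^{2k}\leq|w_k|\leq N^{2k}$. For $\rho$ close to
$N$, we obtain (i) and (ii) with $y_k=w_k^{1/2}$. The claim is proved.

For a non-real disc and $1\leq k\leq m_\Delta$, we simply set
$g_{\Delta,k}=y_kq_\Delta^{m_\Delta-k}$, with any $y_k\in F$ such that
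$\theta N^k\leq|y_k|\leq N^k$.

\smallskip\noindent
(f) {\em Gluing.} For $\Delta$ real, set $t_\Delta=q_\Delta^{m_\Delta}B_\Delta$.
For $\Delta$ non-real with $m_\Delta>0$, one has $\beta_0^*\sim_\Delta z_\Delta$
for some $z_\Delta\in F^\times$, and we set $t_\Delta=z_\Delta^{-1}a$. In both
cases, $t_\Delta$ and $\beta_0$ have the same leading term at $\Delta$.

By removing leading terms one after the other, we can write $t_\Delta-\beta_0$,
up to an operator of norm $<|\beta_0|_\Delta$ at $\Delta$, as a combination of
the $\beta_{\Delta,k}$ of norm $\leq1$ in $V$. This combination has size $<1$ at
the other discs. Adding all these combinations to $\beta_0$, we get a monic
$\beta\in V$ with $\|\beta\|=1$. It satisfies $\beta\sim_\Delta t_\Delta$ if
$m_\Delta>0$, and $\beta\sim_\Delta\beta_0$ if $m_\Delta=0$. Hence
\begin{equation}\label{eq:nonreal}
\beta^*\beta\sim_\Delta a\qquad\text{for every non-real }\Delta\in\shd .
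\end{equation}
This is immediate when $m_\Delta>0$. It follows for $\ov\Delta$ because both
operators are hermitian.

Fix a real $\delta<1$ which bounds the ratios $N/\dist(\Delta,\Delta')$ for
distinct discs of $\shd$. We also require it to bound the relative errors in
\eqref{eq:h}, in \eqref{eq:nonreal}, in (ii) and in
$\beta\sim_\Delta t_\Delta$. None of these quantities depends on $\theta$. Now
choose $\theta$ with $\delta<\theta^2<1$, and set
\[
\gamma_0=\beta+\sum_{\Delta\ \rm real}\big(g_{\Delta,0}-q_\Delta^{m_\Delta}\big)B_\Delta,
\qquad
\gamma_{\Delta,k}=g_{\Delta,k}B_\Delta\quad(1\leq k\leq m_\Delta).
\]
These $m+1$ operators have norm $\leq1$. By (i), they are obtained from the
$\beta_k$ by a triangular change of basis, and each $\beta_k$ is a combination
of them with coefficients of absolute value $\leq\|\beta_k\|/\theta$.

The operators $\gamma_{\Delta,k}$ and
$(g_{\Delta,0}-q_\Delta^{m_\Delta})B_\Delta$ have size $\leq\delta$ at every disc
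other than $\Delta$. Hence, up to an error of size $\leq\delta$, the operator
$\sum\gamma_k^*\gamma_k$ is equal
\begin{itemize}
\item at a real disc $\Delta$, to
$B_\Delta^*\big(\sum_kg_{\Delta,k}^*g_{\Delta,k}\big)B_\Delta$;
\item at a non-real disc $\Delta'$, to $\beta^*\beta$, because each
$\gamma_{\Delta,k}$ has size $\leq\delta$ at one of $\Delta'$ and $\ov{\Delta'}$.
\end{itemize}
It is moreover monic of order $2m$. Therefore $e=a-\sum\gamma_k^*\gamma_k$
satisfies $\|e\|\leq\delta$. By \eqref{eq:gram}, we obtain \eqref{eq:goal} with
$|E_{kl}|\leq\delta/\theta^2<1$.
\end{proof}

\section{Non-negative operators along a vector field}\label{s:main}

Let $\xi\neq0$ be a real vector field on $\R^n$ with rational coefficients, and
set
\[
p=-i\big(\xi+\tfrac12\operatorname{div}\xi\big).
\]
This operator is formally self-adjoint for the Lebesgue measure, and
$pg=gp-i\,\xi(g)$. An {\em operator along $\xi$} is a finite sum $\sum a_jp^j$,
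where the $a_j$ are functions. Its formal adjoint is given by the
anti-involution $*$ of Section \ref{s:not}. A complex valued function is called
Nash if its real and imaginary parts are smooth and semi-algebraic.

\begin{theorem}\label{th:main}
Let $a\neq0$ be a hermitian operator along $\xi$ with coefficients in
$\C(x_1,\dots,x_n)$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a non-empty Zariski open set $\Omega\subset\R^n$ such
that $\langle a\varphi,\varphi\rangle\geq0$ for all
$\varphi\in C_c^\infty(\Omega)$.
\item[\rm(ii)] The order of $a$ is an even number $2m$, and there are a non-empty
Zariski open set $\Omega'\subset\R^n$ and operators $b_0,\dots,b_m$ along $\xi$,
of order $\leq m$ and with Nash coefficients on $\Omega'$, such that
\[
a=b_0^*b_0+\dots+b_m^*b_m\qquad\text{on }\Omega' .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). We may suppose that $\Omega=\{z\neq0\}$
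for a polynomial $z$, that $\xi$ and $a$ have coefficients in $\C[x,1/z]$, and
that one of the functions $\xi(x_j)$ has no zero on $\Omega$.

\smallskip\noindent
(a) {\em Restriction to trajectories.} Let $x(t)$ be a trajectory of $\xi$ in
$\Omega$, defined on a compact interval. It is embedded, since one coordinate is
strictly monotone along it. In a neighborhood of it, there are coordinates
$(t,w)$ in which $\xi=\partial_t$. If the Lebesgue measure is $J\,dt\,dw$, then
$p=J^{-1/2}(-i\partial_t)J^{1/2}$. Apply (i) to $J^{-1/2}\psi(t)\chi(w)$, and let
$\chi^2$ tend to a Dirac mass. We find that the ordinary differential operator
\[
\sum_j a_j(x(t))(-i\partial_t)^j
\]
is non-negative on test functions, for the measure $dt$.

\smallskip\noindent
(b) {\em Admissibility.} Let $\sigma$ be an ordering of $\R(x)$, and let
$K_\sigma$ be the real closure. It has rank $\leq n$, and $\xi$ extends uniquely
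to a derivation $\partial$ of $K_\sigma$. We claim that $a$ is admissible over
$K_\sigma$.

The principal symbol of $a$ is non-negative on $\Omega$. Hence the order is
even, and the leading coefficient is a non-negative rational function. By
Artin's theorem, it is positive in $K_\sigma$.

Let $c^{-1}\ov yay=\sum e_j\tau^j$ be a transform as in Definition
\ref{def:adm}, and suppose that the polynomial $\sum\st(e_j)X^j$ takes a negative
value. Cutting off an exponential, we find $T>0$ and
$\varphi\in C_c^\infty((0,T))$ such that
\begin{equation}\label{eq:neg}
\operatorname{Re}\int_0^T\ov\varphi\,\sum_j\eta_j(s)(-i\partial_s)^j\varphi\;ds<0
\end{equation}
for the constant functions $\eta_j=\st(e_j)$. There is a real $\delta>0$ such
that \eqref{eq:neg} still holds whenever each $\eta_j$ is uniformly within
$\delta$ of $\st(e_j)$.

By Theorem \ref{th:real}, the field $(K_\sigma,c^{-1}\partial)$ is realizable.
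Consider the differential algebra generated by the $x_j$, by $1/z$, $c$, $1/c$
and $f$, and by the real and imaginary parts of $y$ and of the $e_j$. We get a
differential morphism from this algebra to $C^\infty([0,T])$, which we write
$g\mapsto g(s)$. We can choose it so that $c(s)>0$ and each $e_j(s)$ is within
$\delta$ of $\st(e_j)$.

Introduce a new time by $dt=ds/c(s)$. Then $x$ becomes a trajectory of $\xi$ in
$\Omega$, and $\partial$ becomes $\partial_t$. The identity
$\ov yay=c\sum e_j\tau^j$ holds along this trajectory, with
$\tau=-i\partial_s-f/c$. Set $\psi=y\exp(i\int f\,dt)\,\varphi$. Then
\[
\int\ov\psi\,a\psi\;dt=\int_0^T\ov\varphi\,\sum_je_j(s)(-i\partial_s)^j\varphi\;ds .
\]
The left-hand side is non-negative by (a). This contradicts \eqref{eq:neg}, and
the claim is proved.

\smallskip\noindent
(c) {\em Compactness.} By Theorem \ref{th:sos}, one has
$a=\sum_{j=0}^mb_j^*b_j$ over $K_\sigma(i)$. The field $K_\sigma$ is the direct
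limit of the rings of Nash functions on the open semi-algebraic neighborhoods of
$\sigma$ (see \cite[\S8.8]{BCR}). Under this identification $\partial$ is the
derivative along $\xi$, by uniqueness of the extension. Hence the identity holds
with Nash coefficients on one such neighborhood $\Omega_\sigma$.

The space of orderings of $\R(x)$ is compact. So finitely many of the
$\Omega_\sigma$ cover $\R^n$ up to a semi-algebraic set of dimension $<n$. Let
$\Omega'$ be the complement of a hypersurface containing this set and the
boundaries of these $\Omega_\sigma$. Each connected component of $\Omega'$ is
contained in one of them, and (ii) follows.
\end{proof}

\begin{remarks}
(i) Take $a=p^2+W$, with $W$ a real rational function. Put the identity of
Theorem \ref{th:main} in Cholesky form, $a=(p-ir)^*(p-ir)+w$ with $w\geq0$.
Comparing the terms of order one shows that $r$ is real. Hence $a$ is
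non-negative outside a hypersurface if and only if the Riccati inequality
\[
W\geq r^2-\xi(r)
\]
has a Nash solution outside a hypersurface. Solutions along individual
trajectories are given by the classical theory of Sturm and Jacobi. The point
here is that a solution can be chosen algebraic in $x$.

\smallskip\noindent
(ii) Two steps separate Theorem \ref{th:main} from Schm\"udgen's problem. One
would have to replace the identities on the components of $\Omega'$ by a single
identity in the skew field of fractions of the Weyl algebra. One would also have
to treat operators which differentiate in several independent directions.
Neither step is carried out here.
\end{remarks}

\end{document}
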